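# Primitive association schemes of order $kp$ with an automorphism of order $p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neumann determined the possible primes, ranks and subdegrees of primitive permutation groups of degree $3p$ that are not 2-transitive. We prove the same conclusions for every primitive association scheme of order $3p$ that has an automorphism of order $p$. No transitivity, commutativity or hypothesis on multiplicities is needed. For order $kp$, with any $k\ge2$, we bound the rank by a polynomial in $k$. We also show that, apart from one pseudocyclic type of scheme and a thin set of primes, $p$ is a value of one of finitely many quadratic polynomials. This proves Neumann's hypothesis (B) for all $k$ without the classification of finite simple groups.

## 1. Introduction

A *scheme* is a homogeneous coherent configuration, not necessarily commutative. Its *order* is the number of points and its *rank* is the number of basic relations. It is *primitive* if every non-diagonal basic relation is connected. An *automorphism* is a permutation of the points preserving every basic relation. The orbitals of a primitive permutation group form a primitive scheme. Throughout, $p$ is prime.

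### Previous results

Wielandt [10] showed that a primitive group of degree $2p$ is 2-transitive unless it has rank 3 and $p=2c^2+2c+1$. Neumann [9] proved the analogue for degree $3p$, using a deep theorem of Feit. Let $P_k$ be the set of primes $p$ for which some primitive group of degree $kp$ is not 2-transitive. Neumann proposed two hypotheses for each $k\ge2$:

* **(A)** $P_k$ is covered by the values of finitely many quadratic polynomials.
* **(B)** $P_k$ is no denser than the set of squares.

He found the equations prohibitive already for $k=4$.

For groups, these questions were overtaken by the classification of finite simple groups (CFSG). Liebeck and Saxl [8] used it to list the primitive groups of degree $kp$ with $k<p$. In particular, the primes $p\ge5$ in $P_3$ are $5$, $7$ and $19$.

The classification does not apply to general schemes. The best results I know for them are these.

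* Hanaki and Uno [4] proved that a scheme of prime order is commutative, with all non-trivial valencies and multiplicities equal.
* Kovács, Marušič and Muzychuk [6] extended Wielandt's theorem to primitive schemes of order $2p^e$ that have an automorphism with two cycles of length $p^e$. For three cycles, the strongly regular case was studied in [7].
* Anagnostopoulou-Merkouri and Cameron [1] carried Neumann's calculations over to schemes, *assuming* that the multiplicities have one of the forms that Neumann derived from group theory.

### New results

**Theorem 1.** *Let $p\ge5$. A primitive scheme of order $3p$ and rank at least $3$ with an automorphism of order $p$ has rank at most $4$. The prime $p$ and the non-trivial valencies appear in the following table, where $c\ge0$ is an integer.*

| $p$ | valencies |
|---|---|
| $3c^2+3c+1$ | $(p-2c-1,\ 2p+2c)$ or $(p+2c+1,\ 2p-2c-2)$, the second entry possibly split into two equal halves |
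| $48c^2+30c+5$ | $(p+4c+1,\ 2p-4c-2)$ |
| $48c^2+66c+23$ | $(p-4c-3,\ 2p+4c+2)$ |
| $7,\ 19,\ 31$ | $(4,8,8)$, $(6,20,30)$, $(20,32,40)$ respectively |

A transitive group of degree $3p$ contains an element of order $p$, so Theorem 1 contains Neumann's main theorem.

It also covers primes at which there is no such group. The translates of $\{0,1,3,24\}$, $\{0,4,9,15\}$ and $\{0,7,17,25\}$ modulo $37$ form a Steiner system. Its block graph satisfies the hypotheses, although $37\notin P_3$.

The automorphism cannot be omitted. There is a doubly regular tournament on $39$ points, and $13$ is not in the table.

For general $k$ we need two definitions. A set $S$ of positive integers is *almost quadratic* if there are finitely many quadratic polynomials in $\mathbb Z[X]$ whose values at integers include all but at most $Z^{1/4+o(1)}$ elements of $S\cap[1,Z]$, as $Z\to\infty$. Then $|S\cap[1,Z]|=O(\sqrt Z)$. Allowing rational coefficients gives the same notion, as one sees by splitting the variable into residue classes.

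A scheme of order $kp$ and rank $d+1\ge3$ has *cyclotomic type* if:

* it is commutative and its eigenvalues lie in the $p$-th cyclotomic field;
* all its non-trivial valencies and multiplicities equal $(kp-1)/d$;
* $d$ divides $\gcd(k-1,p-1)$, and $k^{d-1}$ is a square.

An example is the scheme of $\mathrm{PSL}(2,8)$ on $28=4\cdot7$ points.

**Theorem 2.** *For each $k\ge2$ there is an almost quadratic set $S_k$ such that the following hold for every primitive scheme of order $kp$ with an automorphism of order $p$.*

*(a) If $p>8k^6$, the rank is at most $6k^2$. Hence it is at most $8k^7$ for every $p$.*

*(b) If $p\notin S_k$, the scheme has rank $2$ or has cyclotomic type.*

Part (b) rests on a result that needs neither a prime nor an automorphism. It extends the phenomenon found in [1] to arbitrary linear lists of multiplicities.

**Theorem 3.** *For $1\le j\le h$, fix positive integers $e_j$, positive rationals $\alpha_j$, and rationals $\delta_j$ that are not all zero. Consider primitive schemes, of variable order $n$, whose non-principal irreducible characters $\chi_1,\dots,\chi_h$ have degrees $e_j$ and multiplicities $\alpha_j(n-1)+\delta_j$. Their orders form an almost quadratic set.*

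The Paley graphs show that the condition on the $\delta_j$ is necessary.

**Corollary 4** (without CFSG). *For every $k\ge2$, the set $P_k$ is almost quadratic. In particular (B) holds.*

The point of the corollary is its independence from CFSG. Theorems 1–3 are, to my knowledge, new as statements. For $k\ge4$ I do not remove the exceptional set of size $Z^{1/4+o(1)}$, so the scheme analogue of (A) is obtained only up to that set and the cyclotomic type.

## 2. Preliminaries

Consider a scheme on a set $\Omega$ of size $n$, with relations $R_0,\dots,R_d$, adjacency matrices $B_0=I,B_1,\dots,B_d$ and valencies $n_i$. Let $\mathcal A$ be the complex span of the $B_i$, acting on $V=\mathbb C^\Omega$, and let $J=\sum B_i$.

An irreducible character $\chi$ of $\mathcal A$ has degree $\chi(I)$, multiplicity $f_\chi$ in $V$, and central idempotent $E_\chi$. The principal character is $\chi_0(B_i)=n_i$. The values $\chi(B_i)$ are algebraic integers. Galois conjugation permutes the characters, preserving degrees and multiplicities. A *family* is a Galois orbit of non-principal irreducible characters.

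For linear functionals on $\mathcal A$ put
$$\langle\varphi,\varphi'\rangle=\sum_{i=0}^d\varphi(B_i)\overline{\varphi'(B_i)}/n_i .$$
The orthogonality relations [5] say that distinct irreducible characters are orthogonal, and that
$$\langle\chi,\chi\rangle=\frac{n\chi(I)}{f_\chi},\qquad E_\chi=\frac{f_\chi}{n}\sum_i\frac{\overline{\chi(B_i)}}{n_i}B_i. \tag{1}$$
Since $\operatorname{tr}B_iB_i^{\mathsf T}=nn_i$, the operator norm satisfies
$$\|B_iE_\chi\|\le\sqrt{nn_i/f_\chi}. \tag{2}$$

From now on all schemes are primitive. We use two consequences.

**(P1)** For $i\ge1$, the digraph $R_i$ is strongly connected of diameter at most $d$. So $n\le 1+n_i+\dots+n_i^d$. Also $n_i$ is a simple eigenvalue of $B_i$, and all other eigenvalues have smaller real part.

**(P2)** If $X\in\mathcal A$ has two equal rows, then $X$ is a multiple of $J$. Indeed, equality of two rows can be read from the entries of $XX^*\in\mathcal A$. It is therefore an equivalence relation that is a union of basic relations. So all rows are equal. Each column is then constant, and each column meets every $R_i$.

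The next argument is that of Hanaki and Uno [4].

**Lemma 5.** *If there is only one family, then the scheme is commutative, all non-trivial valencies and multiplicities equal $f=(n-1)/d$, and*
$$\sum_{\chi\ne\chi_0}\chi(B_i)\overline{\chi(B_j)}=n\delta_{ij}-f\qquad(i,j\ge1). \tag{3}$$

*Proof.* Let the family consist of $h$ characters of degree $e$ and multiplicity $f$. For $i\ge1$, the equation $\operatorname{tr}B_i=0$ gives $f\mid n_i$. Hence $hef=n-1\ge df=he^2f$. Thus $e=1$, $h=d$ and $n_i=f$. Now (3) follows from $\operatorname{tr}B_iB_j^{\mathsf T}=nf\delta_{ij}$. ∎

## 3. An automorphism of order $p$

Let $n=kp$ with $k\ge2$, let $d\ge2$, and let $g$ be an automorphism of order $p$. Put $\zeta=\exp(2\pi\mathrm i/p)$. For $u\in\mathbb F_p$, the $\zeta^u$-eigenspace $V_u$ of $g$ is an $\mathcal A$-module. Write its character as
$$\varphi_u=\sum_\chi m(\chi,u)\chi .$$
A Galois automorphism taking $\zeta$ to $\zeta^v$ takes $\varphi_u$ to $\varphi_{uv}$.

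Let $F$ be a family of characters of degree $e$. Let $a$ be the dimension of the $F$-part of $V_0$. Let $b$ be the dimension of the $F$-part of $V_u$, which is the same for all $u\ne0$. Call $(a,b)$ the *type* of $F$, and put
$$D=a+b(p-1),\qquad \rho=e^2|F|.$$
Then $\sum_F\rho=d$, the number $e|F|$ divides $a$, and $f_\chi=D/(e|F|)$ for $\chi\in F$. Also $b\ge1$: otherwise $E_\chi$ would have equal rows along a cycle of $g$, contrary to (P2).

Let $M_F\le\mathbb F_p^*$ be the image of the Galois stabiliser of a character in $F$. It has index at most $|F|$, and $m(\chi,\cdot)$ is constant on its cosets for every $\chi\in F$.

Call $F$ *flat* if $m(\chi,u)$ is independent of $u\neq0$ for all $\chi\in F$. A family of size one is flat. If $F$ is flat, then $e|F|$ divides $b$.

If $b=1$, the $F$-part of $V_u$ for $u\ne0$ affords a linear character $\psi_u$ with values in $\mathbb Z[\zeta]$. These characters make up $F$, and $\psi_u=\psi_v$ exactly when $u/v\in M_F$.

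**Lemma 6.** *If $g$ has a fixed point, then $d\le k-1$ and $p$ is bounded in terms of $k$.*

*Proof.* If $n_i<p$ for some $i\ge1$, then $g$ fixes all $R_i$-neighbours of any fixed point, so $g=1$ by connectivity. Hence all $n_i\ge p$ for $i\geq1$, and $d\le k-1$. So $f_\chi\ge(p-1)/k$ for $\chi\ne\chi_0$, and (2) gives $\|B_j-n_jJ/n\|=O_k(\sqrt p)$.

Let $\Delta$ be a $p$-cycle of $g$. There are at least $p$ fixed points, and each is in a single relation to all of $\Delta$. So $\Phi\times\Delta\subseteq R_i$ for some $i$ and some set $\Phi$ of at least $p/k$ fixed points. Take $j\notin\{0,i\}$. The $\Phi\times\Delta$ submatrix of $B_j-n_jJ/n$ is constant, with entries of modulus at least $1/k$. Its norm is at least $p/k^{3/2}$, so $p$ is bounded. ∎

For the rest of this section, $g$ has no fixed point. Then
$$\sum_F a=k-1,\qquad \sum_F b=k.$$

**Lemma 7.** *If there is only one family, the scheme has cyclotomic type.*

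*Proof.* Apply Lemma 5. The family has size $d$, so $d\mid k-1$. Since $d\mid kp-1$, also $d\mid p-1$.

The orbits of the normal subgroup $\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q(\zeta))$ on the family have a common length dividing $d$. This subgroup fixes $\varphi_1$, which has degree $k$, so the length also divides $k$. It is therefore $1$.

So the character field is the subfield of $\mathbb Q(\zeta)$ of degree $d$, which has discriminant $\pm p^{d-1}$. By (3), the algebraic integers $\chi(B_1),\dots,\chi(B_d)$ have discriminant $\pm\det(nI_d-fJ_d)=\pm n^{d-1}$. Hence $k^{d-1}$ is a square. ∎

Identify $\Omega$ with $\{1,\dots,k\}\times\mathbb F_p$ so that $g$ adds $1$ to the second coordinate. For $X\in\mathcal A$, let $X_{xy}(z)$ be the entry at $((x,0),(y,z))$. Then $X$ acts on $V_u$ by the $k\times k$ matrix
$$\widehat X(u)=\Big(\sum_zX_{xy}(z)\zeta^{uz}\Big)_{x,y}.$$
Define $\gamma_z(X)=\sum_xX_{xx}(z)$, so that
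$$\varphi_u=\sum_z\zeta^{uz}\gamma_z. \tag{4}$$
The numbers $\gamma_z(B_i)$ are non-negative integers, with sum $k$ over $i$. For $u\ne0$ put
$$\Gamma(u)=\langle\gamma_u,\gamma_1\rangle,\qquad \nu_F(u)=\sum_{\chi\in F}m(\chi,u)\,m(\chi,1).$$
The function $\nu_F$ takes non-negative integer values. Each $m(\chi,\cdot)$ has mean $b/(e|F|)$ on $\mathbb F_p^*$, so $\nu_F$ has mean $b^2/\rho$. It is constant if $F$ is flat. It is the indicator function of $M_F$ if $b=1$.

The next two lemmas take the place of the group theory in Neumann's proof.

**Lemma 8.** *For $z,w\ne0$ we have $\langle\gamma_z,\gamma_w\rangle=\Gamma(z/w)$. Moreover*
$$0\le\Gamma(u)=k\sum_F\frac{\rho\,\nu_F(u)-ab}{D}. \tag{5}$$

*Proof.* Non-negativity is clear. By (1), the numbers $\langle\varphi_u,\varphi_{u'}\rangle$ are rational. They are therefore unchanged when $u,u'$ are multiplied by the same element of $\mathbb F_p^*$. Fourier inversion gives the first assertion. In particular $\Gamma(u)=\Gamma(u^{-1})$.

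For $z\neq0$ we have $\langle\gamma_z,\gamma_0\rangle=0$. So (4) gives
$$\langle\varphi_u-\varphi_0,\varphi_1\rangle=\sum_{v\ne0}\Gamma(v)\sum_{w\ne0}\big(\zeta^{(uv-1)w}-\zeta^{-w}\big)=p\,\Gamma(u^{-1}).$$
On the other hand, $\langle\chi,\chi\rangle=n\rho/D$ for $\chi\in F$, and $\sum_{\chi\in F}m(\chi,0)m(\chi,1)=ab/\rho$. So the left side equals $n\sum_F(\rho\nu_F(u)-ab)/D$. ∎

**Lemma 9.** *Suppose that a family $F$ has type $(0,1)$, and that every other family is flat with $a=b$. Then $F$ is flat.*

*Proof.* Put $M=M_F$ and $\ell=|M|$, and suppose that $\ell<p-1$. Put $\psi_0=\chi_0$. By hypothesis, $\varphi_u-\psi_u$ is independent of $u\in\mathbb F_p$. Hence $\gamma_z$ depends only on $zM$, and
$$\psi_u=\chi_0+\sum_{z\ne0}(\zeta^{uz}-1)\gamma_z. \tag{6}$$
By (5), $\Gamma$ vanishes outside $M$. So for each $i$, the set of $z\ne0$ with $\gamma_z(B_i)>0$ is empty or is a single coset of $M$.

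Put $s_i=\sum_{z\ne0}\gamma_z(B_i)$ and $w_i=1-s_i/n_i$. For a coset $C$ of $M$, put $\eta_C(z)=\sum_{u\in C}\zeta^{-uz}$. If $z\ne0$, $\gamma_z(B_i)>0$ and $u\in C$, then (6) gives
$$\overline{\psi_u(B_i)}/n_i=w_i+(1-w_i)\eta_C(z)/\ell. \tag{7}$$

Let $E_C$ be the idempotent of $\psi_u$ for $u\in C$. This character has multiplicity $\ell$. Put $E=J/n+\sum_CE_C$. Summing (6) over $u$ and using (1) gives
$$kE=\sum_iw_iB_i .$$
Fix $x$ and write $kE_{xx}=\mathbf 1_{\{0\}}+w$, where $w$ is a function on $\mathbb F_p$ with $w(0)=0$. Since $\widehat E(0)=J_k/k$, we have $\sum_zw(z)=0$.

We compute $(E_C)_{xx}$ in two ways. First, $\widehat{E_C}(u)$ equals $\widehat E(u)$ for $u\in C$ and is zero otherwise. So
$$n(E_C)_{xx}=\eta_C+\eta_C*w,$$
where $*$ is additive convolution. Second, (1) and (7) give
$$n(E_C)_{xx}=\eta_C+(\ell-\eta_C)w,$$
with pointwise multiplication. Therefore
$$\eta_C*w=(\ell-\eta_C)w. \tag{8}$$

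Take squared norms in (8) and sum over $C$. Convolution with $\eta_C$ is $p$ times the orthogonal projection onto the frequencies in $C$. So the left side gives $p^2\|w\|^2$.

For $z\ne0$ we have $\sum_C\eta_C(z)=-1$ and, by Parseval's identity, $\sum_C|\eta_C(z)|^2=p-\ell$. Hence
$$\sum_C|\ell-\eta_C(z)|^2=(p-1)\ell+2\ell+(p-\ell)=p(\ell+1).$$
So the right side gives $p(\ell+1)\|w\|^2$. Since $\ell+1<p$, we conclude that $w=0$.

This holds for every $x$, so $w_i=0$ whenever $s_i>0$. Also $w_i=1$ whenever $s_i=0$. Thus $X=kE$ is a $0$–$1$ matrix with row sums $k$ and $XX^{\mathsf T}=kX$. Two distinct points joined by $X$ have equal rows. Since $1<k<n$, this contradicts (P2). ∎

## 4. Proof of Theorem 1

We quote the combinatorial half of Neumann's proof.

**Proposition 10** ([9, Theorems 8.1, 9.1–9.3, 10.1–10.3]; see also [1]). *Let $p\ge5$. Suppose that the non-principal multiplicities of a primitive scheme of order $3p$, each listed $\chi(I)$ times, form one of the lists*
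$$(p,\,2p-1),\quad(2p,\,p-1),\quad(p,\,p,\,p-1),\quad(p+1,\,2p-2),\quad(p+1,\,p-1,\,p-1).$$
*Then the conclusions of Theorem 1 hold.*

Neumann states these results for groups. His proofs use only the trace relations, integrality, the Perron–Frobenius theorem, and the absence of non-trivial valencies $1$ and $2$. The last property holds here too. If $B_i$ had such a valency, then $B_i+B_i^{\mathsf T}$ or the off-diagonal support of $B_iB_i^{\mathsf T}$ would be a $3p$-cycle. The distance-$3$ relation of that cycle would be a disconnected union of basic relations.

So it suffices to show that one of these lists occurs. Let $k=3$ and $p\ge5$.

**Lemma 11.** *Suppose that the scheme is commutative with all character values in $\mathbb Z[\zeta]$. Call two characters congruent if they agree modulo $1-\zeta$ on every $B_i$. Characters in the same family are congruent, and:*

1. *The multiplicities in each congruence class have sum divisible by $p$.*
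2. *If a family $F$ is congruent to $\chi_0$, then the numbers $\varepsilon_i=\big(|F|n_i-\sum_{\chi\in F}\chi(B_i)\big)/p$, for $i\ge1$, are positive integers with sum $3|F|$.*
3. *Two distinct rational non-principal characters, with multiplicities at least $p-1$ and at least $p+1$ respectively, are not congruent.*

*Proof.* Galois automorphisms act trivially on $\mathbb Z[\zeta]/(1-\zeta)=\mathbb F_p$, which gives the first assertion.

(1) We have $\sum_\chi f_\chi\chi(B_i)\equiv0\pmod p$ for all $i$, and distinct ring homomorphisms to $\mathbb F_p$ are linearly independent.

(2) Use (P1) and $\chi(J)=0$ for $\chi\ne\chi_0$.

(3) Suppose that $\chi,\chi'$ are congruent. The non-zero functional $\theta=(\chi-\chi')/p$ takes integer values on the $B_i$ and vanishes on $I$ and $J$. It is therefore non-zero on at least two of $B_1,\dots,B_d$, so $\langle\theta,\theta\rangle\ge4/(3p-1)$. But the orthogonality relations give $\langle\theta,\theta\rangle\le6/(p^2-1)$, which is smaller for $p\ge5$. ∎

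### The automorphism has a fixed point

By Lemma 6, $d=2$, so the scheme is commutative.

Suppose that the two non-principal characters are conjugate. By Lemma 5, the normal matrix $B_1-B_2$ has eigenvalues $0$ and $\pm\lambda$, with $|\lambda|^2=3p$. Its submatrix on $p$ fixed points against one $p$-cycle has constant rows with entries $\pm1$. That submatrix has norm $p>\sqrt{3p}$, a contradiction.

So both characters are rational. Their multiplicities are at least $p-1$ and have sum $3p-1$. By Lemma 11(3) they are not congruent, so one of them is alone in its class. Its multiplicity is $p$ or $2p$, and Proposition 10 applies.

### The automorphism has no fixed point

A single family is impossible, since Lemma 7 would give $d=2$ and make $3$ a square. So the types of the families are as follows.

* Case 1: $(1,1),(1,2)$.
* Case 2: $(2,2),(0,1)$, or $(1,1),(1,1),(0,1)$.
* Case 3: $(2,1),(0,2)$, or $(2,1),(0,1),(0,1)$.

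If every family is flat, then $e|F|$ divides $\gcd(a,b)$, and $f_\chi=D/(e|F|)$ gives one of the lists in Proposition 10. We show that every family is flat.

Fix a primitive root $u$ modulo $p$, and let $F$ be a non-flat family. Suppose that its members occurring in $\varphi_1$ form one orbit under $\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q(\zeta))$. Then the $F$-parts of $\varphi_1$ and $\varphi_u$ are equal or have no common constituent. Equality would make $F$ flat, so $\nu_F(u)=0$.

Otherwise, since $b\le2$, the $F$-part of $\varphi_1$ is a sum of two distinct linear characters with values in $\mathbb Z[\zeta]$. Non-flatness then forces $|F|\ge3$, so $F$ has type $(0,2)$. Call such a family *special*.

Thus, in formula (5) for $\Gamma(u)/3$, a flat family contributes $b(b-a)/D$. A family that is neither flat nor special contributes $-ab/D$.

**Case 1.** A family with $a=1$ has size one and is flat.

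**Case 2.** A non-flat family of type $(2,2)$ would give $\Gamma(u)/3\le-2/p+1/(p-1)<0$. So the families with $a=b$ are flat. By Lemma 9, so is the remaining one.

**Case 3, with the family of type $(2,1)$ flat.** This family is a single rational linear character of multiplicity $p+1$. It contributes $-1/(p+1)$ to $\Gamma(u)/3$, so some other family contributes positively.

Suppose that some family is not flat. Then the remaining families are either one special family, or one flat and one non-flat family of type $(0,1)$. In both situations Lemma 11 applies and $d\ge4$.

By Lemma 11(2), no rational non-principal character is congruent to $\chi_0$. By Lemma 11(1), the class of $\chi_0$ therefore consists of $\chi_0$ and the non-flat family. If that family is special, the class has total multiplicity $2p-1$, which is impossible. Otherwise two rational characters remain, with multiplicities $p+1$ and $p-1$. They must be congruent by Lemma 11(1), contrary to Lemma 11(3).

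**Case 3, with the family $F_1$ of type $(2,1)$ not flat.** Now $|F_1|=2$, and the character field is $\mathbb Q(\sqrt{p^*})$, where $p^*=(-1)^{(p-1)/2}p$. The contribution of $F_1$ to $\Gamma/3$ is $0$ on squares and $-2/(p+1)$ on non-squares.

We first show that
$$p\equiv1\pmod{12}. \tag{9}$$
The $F_1$-part of $V_0$ has rational form $W=\{v\in\mathbb Q^3:\sum v_x=0\}$. Up to scaling the inner product, $W$ is $\mathbb Q(\sqrt{-3})\subset\mathbb C$. Choose a rational matrix $X\in\mathcal A$ with $\chi(X)=\sqrt{p^*}$ for some $\chi\in F_1$. On $W$ it has trace $0$ and square $p^*$. Since $\chi(X^{\mathsf T})=\overline{\chi(X)}$, it is skew-symmetric on $W$ if $p^*<0$ and symmetric if $p^*>0$.

A skew-symmetric endomorphism of $W$ is multiplication by a rational multiple of $\sqrt{-3}$, so it cannot have square $-p$. Hence $p\equiv1\pmod4$. A symmetric endomorphism of trace zero has the form $v\mapsto\mu\bar v$ with $\mu\in\mathbb Q(\sqrt{-3})$. Hence $p=\mu\bar\mu$, and $p\equiv1\pmod3$. This proves (9).

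Since $\Gamma(u)\ge0$ and $1/(p-1)<2/(p+1)$, either there is a special family or all families other than $F_1$ are flat.

*Suppose that there is a special family $F_2$.* The total multiplicities of $\chi_0$, $F_1$ and $F_2$ are $1$, $p+1$ and $2p-2$. By Lemma 11(1), all characters are congruent. Apply Lemma 11(2) to $F_1$. It gives positive integers $\varepsilon_1,\dots,\varepsilon_d$ with sum $6$. As $d=2+|F_2|$, we have $|F_2|=3$ or $4$.

If $|F_2|=3$, then $\nu_{F_2}(u)=1$, since two distinct $2$-subsets of a $3$-set share one element. So
$$0\le\Gamma(u)/3=-\frac2{p+1}+\frac3{2(p-1)}.$$
This gives $p\le7$, contrary to (9).

If $|F_2|=4$, then $\varphi_v$, and hence $\gamma_v$, depends only on the coset of $v$ modulo fourth powers. For $i\geq1$, the number $\varphi_0(B_i)=\sum_{z\ne0}\gamma_z(B_i)$ is therefore divisible by $(p-1)/4$, and so by $3$. But $\varphi_0(B_i)=3n_i-\varepsilon_ip$. Hence $3\mid\varepsilon_i$ for all $i$, which is impossible as $d=6$.

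*Suppose that all families other than $F_1$ are flat.* Then $\gamma_z(B_i)$ takes a value $x_i$ on non-zero squares and a value $y_i$ on non-squares, with $\sum x_i=\sum y_i=3$. Lemma 8 gives
$$\sum_i\frac{x_i^2}{n_i}=\sum_i\frac{y_i^2}{n_i}=\frac6{p-1},\qquad \sum_i\frac{x_iy_i}{n_i}=\frac{12}{p^2-1}.$$
The last sum is non-zero, so it exceeds $1/(3p)$. Hence $p^2-1<36p$, and (9) forces $p=13$. The sums are then $1/2$ and $1/14$.

Two indices with $x_iy_i>0$ would contribute at least $4/38>1/14$. So there is exactly one, and $n_i=14x_iy_i\le38$. By symmetry we may assume $y_i=1$.

* If $x_i=2$, the first equation requires $1/n_j=5/14$ for some $j$.
* If $x_i=1$, it requires $4/n_j=3/7$ or $1/n_j+1/n_l=3/7$.

None of these equations has a solution in positive integers. This completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 2(a)

Let $p>8k^6$ and $d\ge2$. By Lemma 6 we may assume that $g$ has no fixed point.

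**Step 1: at most one family is large.** Let $\mathcal L$ be a set of families with $\beta=\sum_{\mathcal L}b\ge2$. We claim that
$$\lambda:=\sum_{\mathcal L}\frac{b^2}{\rho}\ge\frac{\beta-1}{k}. \tag{10}$$

We may assume $\lambda<1$. Each $\nu_F$ takes non-negative integer values and has mean $b^2/\rho$. So the $\nu_F$ with $F\in\mathcal L$ vanish simultaneously at no fewer than $(1-\lambda)(p-1)$ elements. Summing (5) over these elements gives
$$(1-\lambda)\sum_F\frac{ab}D\le\sum_{F\notin\mathcal L}\frac{b^2}D .$$
Since $p-1\le D/b\le p+k-2$, we obtain
$$(1-\lambda)\frac{k-1}{p+k-2}\le\frac{k-\beta}{p-1}.$$
Thus
$$\lambda\ge\frac{\beta-1}{k-1}-\frac{k-\beta}{p-1}\ge\frac{\beta-1}k,$$
using $p-1\ge k^3$. This proves (10).

Applied to one family with $b\ge2$, (10) gives $\rho\le2kb$. Applied to two families with $b=1$, it shows that one of them has $\rho\le2k$.

So either every family satisfies $\rho\le2kb$, giving $d\le2k^2$, or there is exactly one exception $F_1$, which has $b=1$. In that case the other families have $\sum\rho\le2k(k-1)$. It remains to prove that $|F_1|\le4k^2$.

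**Step 2: the large family.** Suppose that $|F_1|>4k^2$. Since $|F_1|$ divides $a\le k-1$, its type is $(0,1)$. Put $M=M_{F_1}$ and
$$H(u)=k\sum_{F\ne F_1}\frac{\rho\nu_F(u)-ab}{D}.$$
Then $H=\Gamma$ outside $M$.

Expand $m(\chi,\cdot)=\sum_\omega c_{\chi,\omega}\,\omega$ in the characters $\omega$ of $\mathbb F_p^*$. By Galois invariance, $\nu_F(u)=\sum_{\chi\in F}m(\chi,uv)m(\chi,v)$ for every $v\ne0$. Averaging over $v$ gives
$$\nu_F=\sum_\omega\Big(\sum_{\chi\in F}|c_{\chi,\omega}|^2\Big)\omega .$$
Only characters trivial on $M_F$ occur. So $H$ is a combination of at most $2k^2$ characters, and the non-trivial ones have non-negative coefficients.

The coefficient of the trivial character is
$$\mu=k\sum_{F\ne F_1}\frac{b(b-a)}D=\frac kp\sum_{F\ne F_1}\frac{(b-a)^2}{D}.$$
Here we used $bp=D+b-a$ and $\sum_{F\neq F_1}(b-a)=0$. Hence $0\le\mu\le2k^3/(p(p-1))$.

All coefficients of $H$ are non-negative, so $\sum_{u\in M}H(u)\ge0$. Therefore
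$$\sum_{u\notin M}\Gamma(u)\le(p-1)\mu\le2k^3/p .$$
By its definition, every non-zero value of $\Gamma$ is at least $1/(kp)$. So $H$ is non-zero at no more than $2k^4$ elements outside $M$.

Suppose that $H\ne0$. By Vandermonde's determinant, $H$ cannot vanish at $2k^2$ consecutive powers of a primitive root. So its support has size at least $(p-1)/(2k^2)$. As $|M|<(p-1)/(4k^2)$, more than $(p-1)/(4k^2)\ge2k^4$ elements of the support lie outside $M$. This is a contradiction.

Hence all coefficients of $H$ vanish. Every family other than $F_1$ is therefore flat with $a=b$. By Lemma 9, $F_1$ is flat, so $|F_1|=1$, a contradiction. ∎

## 6. Proof of Theorem 3

The first step follows the trace method of Wielandt and Neumann. The second uses the fact that nearly balanced factorisations of a number have nearly equal sums, as in Erdős and Rosenfeld [3].

Put $N=n-1$ and $f_j=\alpha_jN+\delta_j$. We may assume that infinitely many $n$ occur, and discard small ones. Then $\sum\delta_je_j=0$, and $d=\sum e_j^2\ge2$ is fixed. Implied constants depend only on the fixed data.

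Call a quantity *discrete* if it is rational with bounded denominator. A bounded discrete quantity takes only finitely many values.

**Step 1: linear and quadratic equations.** For large $N$, conjugate characters have the same pair $(\alpha_j,\delta_j)$. So for $i\ge1$ the numbers
$$\varepsilon_i=-\sum_j\alpha_j\chi_j(B_i),\qquad\theta_i=-\sum_j\delta_j\chi_j(B_i)$$
are discrete. The equation $\operatorname{tr}B_i=0$ reads $n_i=\varepsilon_iN+\theta_i$.

By (2), $\theta_i=O(\sqrt{n_i})$. By (P1), $n_i\to\infty$ with $N$. Hence $\varepsilon_i$ is positive and bounded. Splitting into finitely many cases, we may regard the $\varepsilon_i$ as fixed.

Put $t_i=\theta_i/\varepsilon_i$ and $N_i=N+t_i=n_i/\varepsilon_i$. The $t_i$ are discrete and $O(\sqrt N)$. The functional $\sum\delta_j\chi_j$ vanishes on $I$ and $J$, so
$$\sum_{i=1}^d\varepsilon_it_i=0. \tag{11}$$
Computing its squared norm by (1) gives
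$$\sum_{i=1}^d\frac{\varepsilon_it_i^2}{N+t_i}=(N+1)\sum_j\frac{e_j\delta_j^2}{\alpha_jN+\delta_j}. \tag{12}$$
The right side is $\kappa+O(1/N)$, where $\kappa=\sum e_j\delta_j^2/\alpha_j>0$.

For fixed $t=(t_1,\dots,t_d)$, the left side of (12) tends to $0$ as $N\to\infty$. So (12) is a non-trivial equation of bounded degree in $N$. Each $t$ therefore arises from only boundedly many $N$.

**Step 2: cubic equations.** Take distinct $i,j,l\ge1$ and put $T=\operatorname{tr}(B_iB_jB_l^{\mathsf T})/n$. Each of $T/n_i$, $T/n_j$ and $T/n_l$ is an intersection number, hence an integer. By (2),
$$T=n_in_jn_l/n+O(N^{3/2}).$$
So $U=T/(\varepsilon_i\varepsilon_j\varepsilon_l)$ satisfies $\sqrt U=N+O(\sqrt N)$.

For $r\in\{i,j,l\}$, the number $\sigma_r=N_r+U/N_r$ is discrete, and
$$\sigma_r-2\sqrt U=(N_r-\sqrt U)^2/N_r=O(1).$$
The differences $s_r=\sigma_r-\sigma_i$ are thus bounded and discrete. Splitting into finitely many cases again, we may regard them as fixed for every triple.

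Multiply $N_i^2+U=\sigma_iN_i$ by $N_j-N_l$ and sum cyclically over $(i,j,l)$. Since $\sum_{\rm cyc}N_i(N_j-N_l)=0$, we obtain
$$(t_i-t_j)(t_j-t_l)(t_i-t_l)=\sum_{\rm cyc}s_i(N+t_i)(t_j-t_l). \tag{13}$$

**Step 3: the solutions lie on curves.** Let $Y\subseteq\mathbb C^{d+1}$ be the set of $(N,t)$ satisfying (11), all the equations (13), and (12) with its denominators cleared. We claim that $\dim Y\le1$.

Give $N$ weight $2$ and each $t_i$ weight $1$. Up to non-zero constant factors, the parts of highest weight in these equations are
$$\sum\varepsilon_it_i,\qquad N^{h+d-1}\Big(\sum\varepsilon_it_i^2-\kappa N\Big),\qquad (t_i-t_j)(t_j-t_l)(t_i-t_l)-N\,L_{ijl}(t),$$
where the $L_{ijl}$ are linear forms. Let $Y_\infty$ be the weighted cone that they define. Passing to the associated graded ring shows that $\dim Y\le\dim Y_\infty$.

On $Y_\infty\cap\{N=0\}$, the $t_i$ take at most two distinct values and satisfy (11). So this intersection is a finite union of complex lines, each spanned by a real vector. On such a line, $\sum\varepsilon_it_i^2$ vanishes only at the origin.

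A component of $Y_\infty$ not contained in $\{N=0\}$ lies in $\{\sum\varepsilon_it_i^2=\kappa N\}$. It contains the origin, and meets $\{N=0\}$ nowhere else. By Krull's principal ideal theorem it has dimension at most $1$. This proves the claim.

Consequently all the vectors $t$ lie on finitely many fixed irreducible curves in $\mathbb C^d$.

**Step 4: counting.** We use the theorem of Bombieri and Pila [2]: an absolutely irreducible plane curve of degree $q\ge2$ contains at most $B^{1/q+o(1)}$ integer points with coordinates of modulus at most $B$.

Consider one of our curves that is not a line. A generic integral linear projection maps it, with fibres of bounded size, into an irreducible plane curve that is not a line. If $N\le Z$, then $t$ is discrete and $O(\sqrt Z)$. So the curve accounts for at most $Z^{1/4+o(1)}$ vectors $t$. By Step 1, the same bound holds for the values of $N$.

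Now consider a line containing at least two of our vectors. It has a rational parametrisation $t=v\tau+\tau'$ with $\tau\ne0$, where $v$ is one of the coordinates. Expanding (12) gives
$$\kappa N=\sum\varepsilon_it_i^2-\frac1N\sum\varepsilon_it_i^3+O(1). \tag{14}$$
The middle term is $O(\sqrt N)$. So $N=Av^2+O(|v|)$, where $A=\kappa^{-1}\sum\varepsilon_i\tau_i^2>0$. It follows that
$$\frac1N\sum\varepsilon_it_i^3=\frac{\sum\varepsilon_i\tau_i^3}{A}\,v+O(1).$$
Substituting in (14) gives $N=Av^2+A'v+O(1)$, with $A$ and $A'$ fixed rationals. The remainder is bounded and discrete, so it takes finitely many values. As $v$ is discrete, these $n$ are values at integers of finitely many rational quadratic polynomials. ∎

## 7. Proofs of Theorem 2(b) and Corollary 4

*Proof of Theorem 2(b).* Let $d\ge2$. By Lemma 6, after putting finitely many primes into $S_k$, we may assume that $g$ has no fixed point. If there is only one family, Lemma 7 gives cyclotomic type.

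Otherwise every family has $0<b<k$. For $\chi\in F$ we have
$$f_\chi=\frac{b}{ke|F|}(n-1)+\frac{ka-(k-1)b}{ke|F|}.$$
The second term is non-zero, since $k\nmid b$. By Theorem 2(a), the degrees and these coefficients range over a finite set depending only on $k$. By Theorem 3, the orders $n=kp$ form an almost quadratic set. Hence so do the primes $p$. ∎

*Proof of Corollary 4.* Let $G$ be primitive of degree $kp$ and not 2-transitive. By Theorem 2(b), it suffices to bound $p$ when the scheme of $G$ has cyclotomic type. Suppose that it does, with $p$ large in terms of $k$.

By Lemma 6, no element of order $p$ has a fixed point. So a Sylow $p$-subgroup $P=\langle g\rangle$ has order $p$. All non-principal multiplicities equal $(n-1)/d$, so for large $p$ the formula for $f_\chi$ above forces $ka=(k-1)b$. Thus there is a single family. It is not flat, since $d\mid k-1$ and $d\ge2$ imply $d\nmid k$.

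Let $\chi$ belong to this family, and let $\xi$ be the irreducible character of $G$ on $E_\chi V$. The function $m(\chi,\cdot)$ is non-constant on $\mathbb F_p^*$, but is constant on the cosets of a subgroup of index at most $d$. By Parseval's identity,
$$\sum_{z\ne0}|\xi(g^z)|^2=\sum_{\{u,v\}\subseteq\mathbb F_p}\big(m(\chi,u)-m(\chi,v)\big)^2\ge\Big(\frac{p-1}d\Big)^2 .$$
Distinct conjugates of $P$ meet trivially, and $\sum_{y\in G}|\xi(y)|^2=|G|$. Hence $|N_G(P)|\ge(p-1)^2/d^2$.

The subgroup of $N_G(P)$ preserving every $P$-orbit has index at most $k!$. Its elements act as $(x,z)\mapsto(x,\lambda z+c_x)$. Those with $\lambda=1$ form a $p$-group containing $P$, which must be $P$. So some element has a multiplier $\lambda$ of order
$$q\ge\frac{(p-1)^2}{d^2\,k!\,p}.$$
This element fixes one point in each $P$-orbit, and its other cycles have length $q$. As in [9, §12], we count the $R_1$-neighbours of its fixed points. This shows that every entry of $\widehat{B_1}(0)$ is $0$ or $1$ modulo $q$.

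By (3), $\|\widehat{B_1}(0)-n_1J_k/k\|\le\sqrt n$. So all these entries lie within $\sqrt n$ of $n_1/k$. For large $p$ we have $q>2\sqrt n+1$, and the entries then differ from one another by at most $1$.

Thus $\widehat{B_1}(0)$ is a multiple of $J_k$ plus a $0$–$1$ matrix. Every non-principal character occurs in $V_0$, so $|\chi(B_1)|\le k$ for all of them. Now (3) gives $n/2\le n-f\le dk^2$, which bounds $p$. ∎
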